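\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\bf Plane wave limits of coset models\\ and Jordan cells of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the chiral vacuum sector of the theories that arise in the plane wave limit of $G_N/H\times U(1)_{-N}$, for every compact coset and every null direction. Starting at finite level, we prove that all correlation functions of the basic fields converge, and we express their limits by a single determinant formula. The limit is logarithmic exactly when the chosen direction does not commute with $H$. In that case the known Jordan cell of rank two is the first member of an infinite tower: at each weight $h\ge1$ there is exactly one Virasoro primary cell of rank $h+1$, and none of higher rank. For the $c=3$ model of Bakas and Sfetsos, and for all models obtained from $SO(d+1)/SO(d)$, we determine the complete decomposition into indecomposable Virasoro modules.
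\end{abstract}

\section{Introduction}

Few curved string backgrounds come with a world-sheet theory that can be solved exactly. Plane waves are among the best candidates, since many of them are described by current algebras of non-semisimple groups \cite{NW} or by their cosets \cite{ST}. These models can be reached from compact ones by adding a time-like boson and combining a large level with a large boost \cite{Sf0,ORS}, which is the world-sheet form of the Penrose limit.

Bakas and Sfetsos \cite{BS} discovered that, for cosets, this limit produces logarithmic conformal field theories (LCFT) \cite{Gur}. Their example is $SU(2)_N/U(1)\times U(1)_{-N}$, whose metric tends to $ds^2=2du\,dv+\cot^2u\,dx^2$. The two lowest parafermions and the time-like current combine into three fields $\Psi,\Phi,P$ of a theory with $c=3$, in which
\begin{equation}
T(z)\Psi(w)\sim\frac{\Psi(w)-\frac12\Phi(w)}{(z-w)^2}+\frac{\partial\Psi(w)}{z-w}\,,\qquad
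\langle\Psi(z)\Psi(w)\rangle=\frac{\ln(z-w)}{(z-w)^2}\,. \label{BScell}
\end{equation}
They computed correlators with up to four points. They also proposed logarithmic pairs of higher weight, but pointed out that the products of these fields with the stress tensor can diverge, and they left the representation theory open.

The closest later work is due to Sfetsos. In \cite{Sf1} he contracted the classical parafermion algebra of a general coset. For $SO(d+1)/SO(d)$ he also obtained a quantum algebra and its four-point functions, using free fields introduced directly in the limit. A derivation from finite level was not available for non-abelian $H$, and non-symmetric cosets were not treated at the quantum level. A five-dimensional example related to NS5-branes appeared in \cite{Sf2}. In each of these models the logarithmic structure that was exhibited is one cell of rank two at weight one.

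Here we determine the whole chiral theory generated by the basic fields. Let $G/H$ be a compact coset of dimension $d$, and let the boost be taken along a unit vector $e$ orthogonal to the Lie algebra $\h$ of $H$. We prove the following.
\begin{enumerate}
\item[(i)] All $n$-point functions of the boosted parafermions converge as $N\to\infty$. Their limits are given by the closed formula \eqref{Z}.
\item[(ii)] The limit has $c=d+1$, and it is logarithmic if and only if $[e,\h]\neq0$.
\item[(iii)] If $[e,\h]\ne0$, then at every weight $h\ge1$ there is exactly one primary Jordan cell of rank $h+1$, and there is none of higher rank. Its two-point function contains $\ln^hz$ with the coefficient \eqref{twopt}.
\item[(iv)] For a class of cosets that includes $SU(2)/U(1)$ and all $SO(d+1)/SO(d)$, the number $m_{h,\rho}$ of primary cells of weight $h$ and rank $\rho$ is found for all $h$ and $\rho$. For the $c=3$ model, with $(q)_\infty=\prod_{n\ge1}(1-q^n)$,
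\begin{equation}
\sum_{h\ge1}m_{h,\rho}\,q^h=\frac{1}{(q)_\infty^{2}}\sum_{s\ge1}(-1)^{s-1}q^{s(s-3)/2+s\rho}(1-q^s)(1-q^{2s})-\delta_{\rho,1}(1-q)\,. \label{c3}
\end{equation}
\end{enumerate}

Several of the underlying ideas are known in other settings. Rasmussen \cite{Ras} showed how cells of any rank can form when suitable sequences of primary fields collide; see also \cite{Cardy}. Cells of unbounded rank have been argued to occur at $c=0$ \cite{GRSV}. Nilpotent zero modes of free bosons are a known source of logarithms \cite{Milas}, and a nilpotent part of $L_0$ that is quadratic in derivations is typical of the logarithmic vertex algebras of \cite{BV}. To our knowledge, (i), (iii) and (iv) are new even for the $c=3$ model. The criterion in (ii) is the quantum counterpart of the non-local terms in the Poisson brackets of \cite{Sf1}.

In section 2 we review coset parafermions at finite level. In section 3 we take the limit and compute all correlators. In section 4 we decompose the space of states under the Virasoro algebra and construct the tower of cells. In section 5 we count all the cells, and section 6 contains the conclusions.

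\section{Coset parafermions at finite level}

Let $\g$ be a compact Lie algebra with a positive invariant scalar product, normalized so that each simple factor has a positive integer level. We multiply all levels by $N$ and set $\eps=1/\sqrt N$. The time-like boson is included by adding a central element $t$, orthogonal to $\g$, with $(t,t)=-1$. After dividing the currents by $\sqrt N$ we have
\begin{equation}
[j^x_m,j^y_n]=i\eps\,j^{[x,y]}_{m+n}+m\,(x,y)\,\delta_{m+n,0}\,,\qquad (j^x_n)^\dagger=j^x_{-n}\quad\text{for real }x\,. \label{cur}
\end{equation}
The scalar product is extended bilinearly to complex vectors.

Write $\g=\h\oplus\m$ orthogonally, with $d=\dim\m\ge1$, and put $W=\m\oplus\mathbb Rt$. We let $A$ and $a$ run over orthonormal bases of $\g$ and $\h$ adapted to their centres and simple factors. The currents with $x\in W$ are primary for the $H$ current algebra,
\begin{equation}
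[j^a_m,j^x(z)]=z^m j^{Q_ax}(z)\,,\qquad Q_a=i\eps\ad_a\,.
\end{equation}
The coset stress tensor \cite{GKO} commutes with all $j^a_m$ and reads
\begin{equation}
T=\frac12\sum_A\kappa_A:\!j^Aj^A\!:-\frac12:\!j^tj^t\!:-\frac12\sum_a\kappa_a:\!j^aj^a\!:\,. \label{T}
\end{equation}
Each $\kappa$ is the usual ratio of a level to the shifted level, so it is a rational function of $\eps^2$ of the form $1+O(\eps^2)$. The central charge is $\sum_A\kappa_A+1-\sum_a\kappa_a$.

The parafermion $\psi^x$ is what remains of $j^x$ when its $H$ factor is removed. We use the standard definition of the resulting chiral correlators \cite{Dou,HO}. Regard $R=\langle j^{x_1}(z_1)\cdots j^{x_n}(z_n)\rangle$ as a linear form on $W^{\otimes n}$. Then
\begin{equation}
\langle\psi^{x_1}(z_1)\cdots\psi^{x_n}(z_n)\rangle=R\,U^{-1}(x_1\otimes\cdots\otimes x_n)\,, \label{def}
\end{equation}
where $U$ is the matrix of $H$ conformal blocks. It solves the Knizhnik--Zamolodchikov equation
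\begin{equation}
\partial_kU=U\sum_{l\ne k}\frac{\Omega_{kl}}{z_{kl}}\,,\qquad \Omega_{kl}=\sum_a\kappa_aQ_a^{(k)}Q_a^{(l)}\,,\qquad z_{kl}=z_k-z_l\,, \label{KZ}
\end{equation}
with the normalization appropriate to radial ordering,
\begin{equation}
U=\Big(\prod_kz_k^{\Theta_k}\Big)Y\,,\qquad \Theta_k=\sum_{l>k}\Omega_{kl}\,. \label{norm}
\end{equation}
Here the $\Theta_k$ commute, and $Y$ is a power series in the ratios $z_{k+1}/z_k$ with constant term $1$. For abelian $H$ one has $U=\prod_{k<l}z_{kl}^{\Omega_{kl}}$. In particular, for $SU(2)/U(1)$ the definition gives the parafermion correlators of \cite{ZF} that were used in \cite{BS}.

We turn to the states. Let $V$ be the vacuum module of \eqref{cur}, generated freely by the negative modes. In grades $\ell\le N$ it has no null vectors, and its $\g$ factor is positive definite. In these grades we therefore have an orthogonal decomposition
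\begin{equation}
V=\cH\oplus V'\,,\qquad \cH=\{v:\ j^a_nv=0\ \text{ for all }a\text{ and }n>0\}\,,\qquad V'=\sum_{a,\,n>0}j^a_{-n}V\,. \label{split}
\end{equation}
The space $\cH$ collects the parafermionic sectors that occur in the vacuum module, together with the oscillators of the time-like boson. The Virasoro modes $L_n$ of \eqref{T} preserve both summands.

By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $V$ has a basis of the form
\begin{equation}
(\text{ordered monomial in the }j^a_{-n})\,(\text{symmetrized monomial in the }j^x_{-n},\ x\in W)\,|0\rangle\,. \label{PBW}
\end{equation}
Hence $\cH\cong V/V'$ is identified with the space $\cF$ of polynomials in commuting variables $x_{-n}$, with $x\in W$ and $n\ge1$. Symmetrization commutes with derivations. The zero mode $j^a_0$ therefore acts on $\cF$ as the derivation $x_{-n}\mapsto(Q_ax)_{-n}$, which we also call $Q_a$. It follows that on the grade $\ell$ part of $\cF$,
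\begin{equation}
L_0=\ell-\frac12\sum_a\kappa_aQ_a^2\,. \label{L0N}
\end{equation}
For $SU(2)/U(1)$ the eigenvalues are the familiar weights $\ell-l^2/N$, with $|l|\le\ell$.

\section{Correlated large $N$ limit and correlation functions}

Following \cite{BS,Sf1}, we choose a unit vector $e\in\m$ and form the null combinations
\begin{equation}
\Psi=\frac{e+t}{\sqrt2\,\eps}\,,\qquad \Phi=\frac{\eps\,(e-t)}{\sqrt2}\,,\qquad (\Psi,\Phi)=1\,.
\end{equation}
Let $E$ be the orthogonal complement of $e$ in $\g$, and let $P_1,\dots,P_{d-1}$ be an orthonormal basis of $\p=E\cap\m$. We use the letters $\Psi,\Phi,P_i$ also for the corresponding parafermions. The limit will be governed by two matrices on $E$,
\begin{equation}
D=\frac1{\sqrt2}\ad_e\,,\qquad M=\sum_a(Da)(Da)^T\,.
\end{equation}
The matrix $D$ is antisymmetric and maps $\h$ into $\p$. Thus $M$ is non-negative and supported on $\p$, and it vanishes exactly when $[e,\h]=0$.

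For $SU(2)/U(1)$ the orthonormal basis obeys $[e_1,e_2]=\sqrt2\,e_3$, so that $D^2=-1$ and $M=1$ on $\p$. Our $\Psi$ and $\Phi$ are then those of \cite{BS}, and their $P$ is $P_1/\sqrt2$.

Using $\sqrt2\,\eps e=\Phi+\eps^2\Psi$, we find for $x,y\in E$ that
\begin{equation}
\eps[\Psi,x]=Dx\,,\qquad \eps[\Phi,x]=\eps^2Dx\,,\qquad
\eps[x,y]=(Dx,y)(\Phi+\eps^2\Psi)+\eps[x,y]_E\,, \label{br}
\end{equation}
where the subscript denotes projection onto $E$. Also $[\Psi,\Phi]=0$. In the new basis the structure constants of \eqref{cur} are polynomials in $\eps$. At $\eps=0$ they define a non-semisimple current algebra of the type studied in \cite{ORS,FS}. The $H$ currents become free bosons, with charges
\begin{equation}
Q_a\Psi=-iDa\,,\qquad Q_ax=i(Da,x)\,\Phi\quad(x\in\p)\,,\qquad Q_a\Phi=0\,. \label{Q}
\end{equation}
These matrices commute, and the product of any three of them is zero.

\medskip\noindent{\bf Existence of the limit.}
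By the Ward identities, the components of $R$ in the new basis are polynomials in $\eps$ whose coefficients are rational in the $z_k$. The matrices $\Omega_{kl}$ are holomorphic near $\eps=0$. It remains to control $U$.

Rescale $z_k\to\tau^{k-1}z_k$. Then \eqref{KZ} and \eqref{norm} give
\[
\tau\partial_\tau Y+[\Theta,Y]=Y\mathcal A\,,\qquad \Theta=\sum_k(k-1)\Theta_k\,,\qquad \mathcal A=\sum_{k<l}\Omega_{kl}\,\tau\partial_\tau\ln\big(1-\tau^{l-k}z_l/z_k\big)\,.
\]
Comparing powers of $\tau$, we obtain the recursion
\begin{equation}
(m+\ad\Theta)\,Y_m=\sum_{j=1}^mY_{m-j}\,\mathcal A_j\,,\qquad Y_0=1\,.
\end{equation}
At $\eps=0$ the operator $\ad\Theta$ is nilpotent. So there is a disc around $\eps=0$ on which $\|(m+\ad\Theta)^{-1}\|\le C/m$ for all $m\ge1$. The series for $Y$ is then majorized by the solution of $y'=Cy\sum_j\|\mathcal A_j\|\tau^{j-1}$ with $y(0)=1$. It converges uniformly in $\eps$, locally in the region $|z_1|>\dots>|z_n|$.

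Thus $U$ is holomorphic in $\eps$ in that region. Since \eqref{KZ} is linear, the same holds for $U^{\pm1}$ after continuation along any path of distinct points. At $\eps=0$ the $\Omega_{kl}$ commute and \eqref{KZ} is solved by a product of powers. We conclude that, locally uniformly in the positions,
\begin{equation}
\langle\psi^{x_1}(z_1)\cdots\psi^{x_n}(z_n)\rangle=R_0\prod_{k<l}z_{kl}^{-\Omega_{kl}}(x_1\otimes\cdots\otimes x_n)+O(N^{-1/2})\,, \label{lim}
\end{equation}
where $R_0$ and the $\Omega_{kl}$ are evaluated at $\eps=0$. Nilpotency makes each factor a polynomial in $\ln z_{kl}$.

The stress tensor converges as well. If all $\kappa$'s in \eqref{T} are replaced by $1$, the result is built from the inverse scalar product, which is independent of $\eps$ in the new basis. The remaining terms are bilinear in the $\eps j^A$, with regular coefficients, and each $\eps j^A$ is a polynomial in $\eps$ in the new basis. Hence the matrix elements of all $L_n$ in the basis \eqref{PBW} are regular at $\eps=0$. They define a Virasoro algebra on $\cF$ with $c=d+1$.

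From now on we set $\eps=0$. The decomposition \eqref{split} now holds in all grades, because $V$ is the tensor product of $\cH$ with the Fock space of the free bosons $j^a$.

The limiting fields act on $\cH$ by the Lepowsky--Wilson construction \cite{LW}, applied to nilpotent charges:
\begin{equation}
\psi^x(z)=\exp\Big(-\sum_{m>0}\frac{z^m}{m}\,j^a_{-m}\hat Q_a\Big)\,j^x(z)\,
\exp\Big(\sum_{m>0}\frac{z^{-m}}{m}\,j^a_{m}\hat Q_a\Big)\,z^{-j^a_0\hat Q_a}\,. \label{LW}
\end{equation}
Here $a$ is summed and $\hat Q_a$ acts on the label $x$. These operators commute with $j^a_m$ for $m\ne0$. If we solve \eqref{LW} for $j^x$ and compute $R_0$, the oscillators contribute $\prod_{k<l}(1-z_l/z_k)^{\Omega_{kl}}$ and the zero modes contribute $\prod_kz_k^{\Theta_k}$. So the vacuum expectation values of the $\psi^x$ are exactly the limits \eqref{lim}.

The fields $\psi^x$ also generate all of $\cH$. Indeed, the space that they create from the vacuum, tensored with the Fock space of the $j^a$, is stable under all currents and therefore equals $V$. Every state of $\cH$ thus appears in the repeated operator products of $\Psi$, $\Phi$ and the $P_i$. Replacing $j^x(z)$ in \eqref{LW} by the vertex operator of a state $v\in\cH$ gives the field of that state.

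\medskip\noindent{\bf All correlation functions.}
Insert at $z_k$ the combination $x_k=s_k\Psi+p_k+r_k\Phi$, and define
\begin{equation}
\sigma_k=\sum_{l\ne k}\frac{s_l}{z_{lk}}\,,\qquad \sigma'_k=\sum_{l\ne k}\frac{s_l}{z_{lk}^2}\,,\qquad
S_{kl}=\frac{\exp\big(i(\sigma_l-\sigma_k)D\big)}{z_{kl}^2}\ \ (k\ne l)\,,\qquad S_{kk}=0\,.
\end{equation}
We write $[\,\cdot\,]$ for the part of a power series that is of degree one in $(s_k,p_k,r_k)$ for every $k$.

First we compute $R_0$. By \eqref{br}, the Ward identity removes a current $\Psi$ at $z_l$ in one of two ways. Either it acts on some $p_k$ by $iD/z_{lk}$, or it contracts with some $\Phi$ and gives $1/z_{lk}^2$. Once all the $\Psi$'s are removed, any remaining $\Phi$ has regular products with the other fields and makes the correlator vanish. The $p_k$ then obey Wick's theorem, because their simple poles only produce $\Phi$. Hence
\begin{equation}
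R_0=\Big[\exp\Big(\sum_kr_k\sigma'_k+\frac12\sum_{k,l}(p_k,S_{kl}\,p_l)\Big)\Big]\,. \label{R0}
\end{equation}

Next, the logarithmic factor in \eqref{lim} is the formal Gaussian average of $\prod_k\exp(\sum_a\chi_{ak}Q_a^{(k)})$. The covariance is $\langle\chi_{ak}\chi_{bl}\rangle=-\delta_{ab}\ln z_{kl}$ for $k<l$, and it is zero for $k=l$. The vectors $\eta_k=-i\sum_a\chi_{ak}Da$ then have covariance
\begin{equation}
G_{kl}=G_{lk}=M\ln z_{kl}\quad(k<l)\,,\qquad G_{kk}=0\,.
\end{equation}
According to \eqref{Q}, the $k$-th exponential leaves $s_k$ fixed and acts by
\[
p_k\to p_k+s_k\eta_k\,,\qquad r_k\to r_k-(\eta_k,p_k)-\tfrac12s_k(\eta_k,\eta_k)\,.
\]
This adds $b^T\eta+\frac12\eta^TK\eta$ to the exponent of \eqref{R0}, where
\begin{equation}
K_{kl}=s_ks_lS_{kl}-\delta_{kl}\,s_k\sigma'_k\,,\qquad b_k=s_k\sum_lS_{kl}\,p_l-\sigma'_k\,p_k\,.
\end{equation}
Performing the Gaussian average, we arrive at
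\begin{equation}
\boxed{\ \Big\langle\prod_{k=1}^n\psi^{x_k}(z_k)\Big\rangle=
\left[\frac{\exp\Big(\sum_kr_k\sigma'_k+\frac12p^TSp+\frac12b^T(1-GK)^{-1}G\,b\Big)}{\sqrt{\det(1-GK)}}\right]\ } \label{Z}
\end{equation}
which completes the proof of (i).

The lowest order gives $\langle\Psi\Psi\rangle=\tr M\,\ln z_{12}/z_{12}^2$. For non-symmetric cosets there can also be a three-point function, $\langle\Psi P_iP_j\rangle=i(DP_i,P_j)/(z_{12}z_{13}z_{23})$. At fourth order we find, for example,
\begin{equation}
\langle\Psi\Psi\Psi\Psi\rangle=\sum_{\text{3 pairings}}\left(
\frac{(\tr M)^2\ln z_{12}\ln z_{34}+\frac12\tr (M^2)\,\ln^2\frac{z_{13}z_{24}}{z_{14}z_{23}}}{z_{12}^2z_{34}^2}
-\frac{\tr(MD^2)\ln(z_{12}z_{34})}{z_{13}z_{14}z_{23}z_{24}}\right),
\end{equation}
where every logarithm is taken of $z_{kl}$ with $k<l$. For $SU(2)/U(1)$ this agrees with the direct expansion of the finite $N$ four-point function. The coefficient of $p_1p_2s_3s_4$ in \eqref{Z} reproduces eq.~(28) of \cite{Sf1}, once the normalization of $P$ is taken into account.

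\section{Jordan cells of arbitrary rank}

In the limit, \eqref{L0N} becomes
\begin{equation}
L_0=\ell-\Gamma\,,\qquad \Gamma=\frac12\sum_aQ_a^2\,, \label{L0}
\end{equation}
and $\Gamma$ commutes with all $L_n$ because the $Q_a$ do. At grade one, $\Gamma\Psi=\frac12(\tr M)\Phi$, in agreement with \eqref{BScell}. If $M=0$, then $\Gamma=0$ and all correlators are rational. This proves (ii), and from now on we assume $M\ne0$.

A primary cell of weight $h$ and rank $\rho$ is a set of independent states $v_1,\dots,v_\rho$ such that
\begin{equation}
L_0v_k=hv_k+v_{k-1}\quad(v_0=0)\,,\qquad L_nv_k=0\quad(n>0)\,.
\end{equation}
We first show that $\cH$ is built entirely from such cells, and then find the largest ones.

\medskip\noindent{\bf Absence of null states.}
Multiply the contracted bracket by a real parameter $\xi$. The Gram determinant of $V$ in a given grade is a polynomial in $\xi$. It is non-zero at $\xi=0$, where the currents are free bosons, and hence for small $\xi$. On the other hand, for any $\xi\ne0$ the boost $\Psi\to\Psi/\xi$, $\Phi\to\xi\Phi$ restores the original bracket and preserves the scalar product. So the Hermitian form on $V$ is non-degenerate at $\xi=1$. By \eqref{split} it is also non-degenerate on $\cH$.

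\medskip\noindent{\bf Virasoro decomposition.}
We use the following consequence of the Kac determinant \cite{KR}. For $c>1$ and $h>0$, the Gram matrix $\mathcal S_{IJ}(h)$ of the Verma module is invertible at every level. For $h=0$ the same holds after the descendants of $L_{-1}|0\rangle$ are removed.

Let $\cP_h$ be the space of states of grade $h\ge1$ annihilated by all $L_n$ with $n>0$. We claim that $\cH$ is the direct sum of the irreducible vacuum module and of the modules freely generated from the $\cP_h$ by the $L_{-n}$. We claim also that the form is non-degenerate on each $\cP_h$.

Assume both statements below grade $\ell$, and consider the descendants in grade $\ell$. Descendants of primaries of different grades are orthogonal. For $v,v'\in\cP_h$ we have
\[
\langle L_{-I}v|L_{-J}v'\rangle=\langle v|\,\mathcal S_{IJ}(h-\Gamma)\,v'\rangle\,.
\]
The matrix $\mathcal S(h-\Gamma)$ is invertible, because $\mathcal S(h)$ is invertible and $\Gamma$ is nilpotent, as we shall see in a moment. The vacuum is treated in the same way, using $L_{-1}|0\rangle=0$. So the descendants are linearly independent, and the form is non-degenerate on their span. Since $L_n^\dagger=L_{-n}$, the orthogonal complement of this span is $\cP_\ell$. This completes the induction.

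Bringing $\Gamma$ to Jordan form on each $\cP_h$, we obtain
\begin{equation}
\cH=\mathcal V_0\oplus\bigoplus_{h\ge1}\bigoplus_{\rho\ge1}m_{h,\rho}\,\mathcal M_{h,\rho}\,. \label{dec}
\end{equation}
Here $\mathcal V_0$ is the irreducible vacuum module. The module $\mathcal M_{h,\rho}$ is the indecomposable Jordan--Verma module \cite{Roh} freely generated by one primary cell of weight $h$ and rank $\rho$.

On the descendants of a cell, $\Gamma$ acts just as it does on the cell. Therefore, if $b_{\ell,\rho}$ is the number of Jordan blocks of size $\rho$ of $\Gamma$ on $\cF_\ell$, then
\begin{equation}
\sum_{h\ge1}m_{h,\rho}\,q^h=(q)_\infty\sum_{\ell\ge0}b_{\ell,\rho}\,q^\ell-\delta_{\rho,1}(1-q)\,. \label{mb}
\end{equation}

\medskip\noindent{\bf The maximal cells.}
Define the boost weight $B$ of a monomial in $\cF$ as the number of $\Psi$'s minus the number of $\Phi$'s. By \eqref{Q}, $\Gamma$ lowers $B$ by two. In grade $h$ we have $|B|\le h$, and the extreme values are attained only by $\Psi_{-1}^h$ and $\Phi_{-1}^h$. Consequently $\Gamma^{h+1}=0$ on $\cF_h$, and $\Gamma^h$ annihilates every monomial except possibly $\Psi_{-1}^h$.

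To compute $\Gamma^h\Psi_{-1}^h$, let $\chi\in\h$ be a standard real Gaussian vector and denote its average by $\mathbb E$. The $Q_a$ are commuting derivations, so
\[
\exp(\tau\Gamma)\,\Psi_{-1}^h=\mathbb E\,\exp\Big(\sqrt\tau\sum_a\chi_aQ_a\Big)\Psi_{-1}^h
=\mathbb E\Big(\Psi_{-1}-i\sqrt\tau\,(D\chi)_{-1}+\frac\tau2|D\chi|^2\,\Phi_{-1}\Big)^h .
\]
The coefficient of $\tau^h$ gives
\begin{equation}
\frac{\Gamma^h}{h!}\Psi_{-1}^h=\beta_h\,\Phi_{-1}^h\,,\qquad
\beta_h=\mathbb E\Big(\frac{|D\chi|^2}{2}\Big)^h>0\,,\qquad
\sum_{h\ge0}\beta_h\frac{\tau^h}{h!}=\frac1{\sqrt{\det(1-\tau M)}}\,. \label{beta}
\end{equation}
Thus $\Gamma^h$ has rank one on $\cF_h$.

Let $\Psi_h$ be the orthogonal projection of $\Psi_{-1}^h$ onto $\cP_h$. The difference between the two states is a sum of descendants of primaries of lower grade, and $\Gamma^h$ annihilates these. Hence $\Gamma^h\Psi_h=h!\,\beta_h\Phi_{-1}^h\ne0$, and
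\begin{equation}
\Psi_h\,,\quad(-\Gamma)\Psi_h\,,\quad\dots\,,\quad(-\Gamma)^h\Psi_h
\end{equation}
is a primary cell of rank $h+1$. We have shown that
\begin{equation}
m_{h,h+1}=1\,,\qquad m_{h,\rho}=0\quad\text{for }\rho>h+1\,.
\end{equation}

The state $\Phi_{-1}^h|0\rangle$ is primary, so it is orthogonal to the descendants and to $V'$. Its scalar product with $\Psi_h$ is therefore the same as that with $\Psi_{-1}^h|0\rangle$, namely $h!$. The two-point function of $\Psi_h$ with its conjugate is then
\begin{equation}
\langle\Psi_h|z^{-2L_0}|\Psi_h\rangle=\frac{2^h\,h!\,\beta_h\,\ln^hz+\text{lower powers of }\ln z}{z^{2h}}\,. \label{twopt}
\end{equation}
This proves (iii).

In the $c=3$ model the leading coefficient is $h!\,(2h-1)!!$. The cell reflects the collision of the $h+1$ distinct weights $h-l^2/N$, $l=0,\dots,h$, which is an instance of the mechanism of \cite{Ras}. Unlike the candidates in section 5 of \cite{BS}, these fields have finite products with the stress tensor at every weight.

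\section{Counting all the cells}

Choose the $P_i$ to diagonalize $M$, with eigenvalues $M_i$. Then \eqref{Q} gives
\begin{equation}
\Gamma=\frac12\sum_iM_iR_i^2\,,\qquad R_i\Psi=-iP_i\,,\quad R_iP_j=i\delta_{ij}\Phi\,,\quad R_i\Phi=0\,, \label{R}
\end{equation}
so that the $R_i$ are null rotations. By \eqref{mb}, the whole Virasoro structure depends only on $d$ and on the ratios of the $M_i$.

We now assume that $M$ has rank $r$ and that its non-zero eigenvalues are equal. This holds for $SU(2)/U(1)$, where $r=1$. It holds for $SO(d+1)/SO(d)$ with $r=d-1$, by $SO(d-1)$ invariance. It also holds, with $r=1$, when $H$ is a maximal torus and $e$ lies in a root plane. The space $\cF_\ell$ is a tensor representation of the algebra $so(r+2)$ that acts on $\Psi,P_1,\dots,P_r,\Phi$. The operator $B$ is a Cartan generator of this algebra, and $\Gamma$ commutes with the subalgebra $so(r)$.

\medskip\noindent{\bf The $c=3$ model.}
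For $r=1$, $\Gamma$ is proportional to the square of the lowering operator of $so(3)$. On a multiplet of spin $j$ it has two Jordan chains, which run over $B=j,j-2,\dots,-j$ and over $B=j-1,\dots,1-j$. (The second is absent for $j=0$.) Every chain is centred at $B=0$. If $w_{\ell,m}$ is the number of monomials in $\cF_\ell$ with $B=m$, it follows that
\begin{equation}
b_{\ell,\rho}=w_{\ell,\rho-1}-w_{\ell,\rho+1}\,. \label{bw}
\end{equation}
Garvan's expansion of the crank generating function \cite{Gar} gives
\begin{align*}
\sum_{\ell,m}w_{\ell,m}\,q^\ell y^m&=\frac1{(q)_\infty^{d-1}}\prod_{n\ge1}\frac1{(1-yq^n)(1-q^n/y)}\\
&=\frac{1}{(q)_\infty^{d+1}}\sum_{m\in\mathbb Z}y^m\sum_{s\ge1}(-1)^{s-1}q^{s(s-1)/2+s|m|}(1-q^s)\,.
\end{align*}
Combining this with \eqref{mb} and \eqref{bw}, we obtain
\begin{equation}
\boxed{\ \sum_{h\ge1}m_{h,\rho}\,q^h=\frac{1}{(q)_\infty^{d}}\sum_{s\ge1}(-1)^{s-1}q^{s(s-3)/2+s\rho}(1-q^s)(1-q^{2s})-\delta_{\rho,1}(1-q)\ } \label{count}
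\end{equation}
For $d=2$ this is \eqref{c3}, and the first multiplicities are as follows.
\[
\begin{array}{c|cccccc}
 &\rho=1&2&3&4&5&6\\ \hline
h=1&1&1&&&&\\
h=2&0&1&1&&&\\
h=3&1&1&1&1&&\\
h=4&1&2&2&1&1&\\
h=5&2&3&3&2&1&1
\end{array}
\]
The first row consists of $P$ and the pair $(\Phi,\Psi)$ of \cite{BS}. The sums $\sum_\rho\rho\,m_{h,\rho}$ are $3,5,10,20,36$, which are the numbers of primaries required by the character $(q)_\infty^{-3}$.

\medskip\noindent{\bf An auxiliary representation.}
For $r>1$ we use Molev's weight bases for the orthogonal algebras \cite{MoD,MoB}. Their matrix elements involve the following Gelfand--Tsetlin type operators.

Let $\gamma_1,\dots,\gamma_k$ run in unit steps over disjoint intervals $[\gamma_i^-,\gamma_i^+]$ of one shifted integer lattice, and let $n_i$ be the number of values of $\gamma_i$. We call this range a box. Put $\omega(u)=\prod_i(u-\gamma_i)$ and $\pi(u)=\prod_i(u-\gamma_i^-)(u-\gamma_i^+-1)$. With states outside the box set to zero, define
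\begin{equation}
X_+|\gamma\rangle=\sum_i\frac{|\gamma+\delta_i\rangle}{\omega'(\gamma_i)}\,,\qquad
X_-|\gamma\rangle=-\sum_i\frac{\pi(\gamma_i)}{\omega'(\gamma_i)}|\gamma-\delta_i\rangle\,,\qquad
X_0=\sum_i(2\gamma_i-\gamma_i^--\gamma_i^+)\,.
\end{equation}

These operators generate $sl(2)$. Clearly $[X_0,X_\pm]=\pm2X_\pm$. In $[X_+,X_-]$, the two paths from $\gamma$ to $\gamma+\delta_i-\delta_j$ cancel for $i\ne j$. The diagonal terms are the residues of $\pi(u)/\big(\omega(u)\omega(u-1)\big)$, and the expansion at infinity shows that they add up to $X_0$. Comparing weights, we see that the box is the tensor product of the irreducible representations of dimensions $n_1,\dots,n_k$.

We also need the operators $X'_+$ and $X'_-$, obtained by multiplying the $i$-th terms of $X_+$ and $X_-$ by $\gamma_i+1$ and $\gamma_i$ respectively. Equivalently, $[C,X_\pm]=\pm2X'_\pm$ with $C=\sum_i\gamma_i(\gamma_i+1)$. They satisfy $[X'_+,X_+]=X_+^2$. For a double step in one direction this is immediate. For steps in two directions $i\ne j$, both sides are the same multiple of $-2/\big((\gamma_i-\gamma_j)^2-1\big)$.

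It follows that $J=C-X_0^2/4$ is annihilated by $(\ad X_+)^2$. Having weight zero, it is the sum of a singlet and the neutral component of a triplet. The Weyl reflection $w$ of $sl(2)$ sends $X_\pm\to-X_\mp$ and $X_0\to-X_0$, and it reverses the sign of that neutral component. So it maps
\[
[X_-,J]=2X'_--\tfrac12\{X_-,X_0\}\qquad\text{to}\qquad[X_+,J]=-2X'_++\tfrac12\{X_+,X_0\}\,.
\]
Since $\{X_-,X_0\}=2(X_0+1)X_-$, we conclude that
\begin{equation}
w\big((X_0+1)X_--X'_-\big)w^{-1}=X'_+\,. \label{weyl}
\end{equation}

\medskip\noindent{\bf The models $SO(d+1)/SO(d)$.}
Consider an irreducible tensor representation $V_\lambda$ of $so(r+2)$, and the multiplicity space in it of an irreducible representation $V_\mu$ of $so(r)$. Up to a non-zero factor, $\Gamma$ is one of the quadratic elements that Molev calls $\Phi_{\mp n,\pm n}$. His formulas state the following.
\begin{enumerate}
\item[(a)] Let $r=2k-1$ (\cite{MoB}, Theorem 3.1). The multiplicity space is the sum of at most two boxes, in which all $\gamma_i\in\mathbb Z+\frac12$. On each box $B=X_0$ and
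\[
\Gamma|\gamma\rangle\propto\sum_i\gamma_i\,\frac{\pi(\gamma_i)}{\omega'(\gamma_i)}\,(X_0-\gamma_i+1)\,|\gamma-\delta_i\rangle\,.
\]
\item[(b)] Let $r=2k$ (\cite{MoD}, section 4). Use the conventions $\lambda_1\ge\dots\ge\lambda_k\ge|\lambda_{k+1}|$, $\mu_1\ge\dots\ge|\mu_k|$ and $\mu_0=\infty$. The multiplicity space is a single box with
\[
n_i=\min(\lambda_i,\mu_{i-1})-\max(|\lambda_{i+1}|,|\mu_i|)+1\,,\qquad i=1,\dots,k\,,
\]
and it is empty unless all $n_i\ge1$. On this box $\Gamma\propto X_+$.
\end{enumerate}

In case (a), note that a non-zero factor in the $i$-th term that depends only on $\gamma_i$ can be removed by rescaling the basis vectors. Removing the factor $\gamma_i$ turns $\Gamma$ into a multiple of $(X_0+1)X_--X'_-$. By \eqref{weyl} this is conjugate to $X'_+$, and removing the factor $\gamma_i+1$ leaves $X_+$. Each step preserves or reverses the grading by $B$. So the Jordan chains of $\Gamma$ are again centred at $B=0$. Therefore \eqref{bw} and \eqref{count} hold for every odd $r$, and in particular for $SO(d+1)/SO(d)$ with even $d$.

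In case (b) the blocks are those of $X_+$, but $B$ may be shifted relative to $\pm X_0$. The multiplicities are still given by \eqref{mb} and \eqref{bw}, provided that the $w_{\ell,m}$ are now defined by
\begin{equation}
\sum_mw_{\ell,m}\,y^m=\sum_{\lambda,\mu}f_{\ell,\lambda}\,\dim V_\mu\prod_{i=1}^k\frac{y^{n_i}-y^{-n_i}}{y-y^{-1}}\,. \label{even}
\end{equation}
Here $f_{\ell,\lambda}$ is the multiplicity of $V_\lambda$ in $\cF_\ell$, which is fixed by characters, and the sum runs over the non-empty boxes. This covers $SO(d+1)/SO(d)$ with odd $d$ and completes the proof of (iv).

The two cases really differ. In grade three, write $x\wedge y=x_{-2}y_{-1}-x_{-1}y_{-2}$. Then \eqref{R} gives
\begin{equation}
\Gamma(\Psi\wedge P_j)=\tfrac12(\tr M-2M_j)\,\Phi\wedge P_j\,.
\end{equation}
For $SO(4)/SO(3)$ the right-hand side vanishes, so two cells of rank two split into four ordinary states. The same equation shows that, for unequal $M_i$, the smaller cells can depend on the ratios of the eigenvalues.

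\section{Conclusions}

We have derived the plane wave limit of an arbitrary compact coset from its finite level correlators. The boost turns the charges of the gauged subgroup into commuting null rotations. Their nilpotency produces the logarithms, and it reduces all correlators to one Gaussian average. The same charges give the nilpotent part of $L_0$ on the entire space of states. As a result, a logarithmic theory in this class always contains primary cells of every rank, and rank $h+1$ first appears at weight $h$.

Our results concern the chiral sector generated from the vacuum. Within it, the correlators, the decomposition \eqref{dec} and the maximal cells are established for every coset. We have evaluated the remaining multiplicities only when the non-zero eigenvalues of $M$ are equal. In general they are determined by the finite matrices \eqref{R}, but we have no closed formula for them. We have not treated the sectors with non-zero light-cone momentum, or the combination of left and right movers into a local theory. Both are needed for string amplitudes, and it would be interesting to learn which of the cells found here contribute to them.

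\begin{thebibliography}{99}

\bibitem{NW} C.R. Nappi and E. Witten, Phys. Rev. Lett. {\bf 71} (1993) 3751, {\tt hep-th/9310112}.

\bibitem{ST} K. Sfetsos and A.A. Tseytlin, Nucl. Phys. {\bf B427} (1994) 245, {\tt hep-th/9404063}.

\bibitem{Sf0} K. Sfetsos, Phys. Lett. {\bf B324} (1994) 335, {\tt hep-th/9311010}.

\bibitem{ORS} D.I. Olive, E. Rabinovici and A. Schwimmer, Phys. Lett. {\bf B321} (1994) 361, {\tt hep-th/9311081}.

\bibitem{BS} I. Bakas and K. Sfetsos, {\it PP-waves and logarithmic conformal field theories}, Nucl. Phys. {\bf B639} (2002) 223, {\tt hep-th/0205006}.

\bibitem{Gur} V. Gurarie, Nucl. Phys. {\bf B410} (1993) 535, {\tt hep-th/9303160}.

\bibitem{Sf1} K. Sfetsos, {\it String backgrounds and LCFT}, {\tt hep-th/0206091}.

\bibitem{Sf2} K. Sfetsos, {\it The exact description of NS5-branes in the Penrose limit}, {\tt hep-th/0305109}.

\bibitem{Ras} J. Rasmussen, {\it Jordan cells in logarithmic limits of conformal field theory}, {\tt hep-th/0406110}; {\it On conformal Jordan cells of finite and infinite rank}, {\tt hep-th/0408029}.

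\bibitem{Cardy} J. Cardy, {\it Logarithmic conformal field theories as limits of ordinary CFTs and some physical applications}, {\tt arXiv:1302.4279}.

\bibitem{GRSV} A.M. Gainutdinov, N. Read, H. Saleur and R. Vasseur, JHEP {\bf 05} (2015) 114, {\tt arXiv:1409.0167}.

\bibitem{Milas} A. Milas, {\it Logarithmic intertwining operators and vertex operators}, Commun. Math. Phys. {\bf 277} (2008) 497.

\bibitem{BV} B. Bakalov and J.J. Villarreal, {\it Logarithmic vertex algebras}, {\tt arXiv:2107.10206}.

\bibitem{GKO} P. Goddard, A. Kent and D. Olive, Phys. Lett. {\bf B152} (1985) 88.

\bibitem{Dou} M.R. Douglas, {\it G/H conformal field theory}, Caltech preprint CALT-68-1453 (1987).

\bibitem{HO} M.B. Halpern and N.A. Obers, Int. J. Mod. Phys. {\bf A9} (1994) 265; reviewed in section 10.6 of {\it Irrational conformal field theory}, {\tt hep-th/9501144}.

\bibitem{ZF} A.B. Zamolodchikov and V.A. Fateev, Sov. Phys. JETP {\bf 62} (1985) 215.

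\bibitem{FS} J.M. Figueroa-O'Farrill and S. Stanciu, Phys. Lett. {\bf B327} (1994) 40, {\tt hep-th/9402035}.

\bibitem{LW} J. Lepowsky and R.L. Wilson, Invent. Math. {\bf 77} (1984) 199.

\bibitem{KR} V.G. Kac and A.K. Raina, {\it Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem{Roh} F. Rohsiepe, {\it On reducible but indecomposable representations of the Virasoro algebra}, {\tt hep-th/9611160}.

\bibitem{Gar} F.G. Garvan, Trans. Amer. Math. Soc. {\bf 305} (1988) 47.

\bibitem{MoD} A.I. Molev, {\it A weight basis for representations of even orthogonal Lie algebras}, {\tt math/9902060}.

\bibitem{MoB} A.I. Molev, {\it Weight bases of Gelfand--Tsetlin type for representations of classical Lie algebras}, {\tt math/9909034}.

\end{thebibliography}
\end{document}
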